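\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cx}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\by}{\mathbf y}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\dirac}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Instability of the NESS for a hard-sphere gas]
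{Instability of the Non-Equilibrium Steady State and travelling waves
for a hard-sphere gas with two uniform reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Boltzmann equation for hard spheres on a torus, coupled by
collisions to two spatially homogeneous thermal reservoirs. There are no
walls and no external forces. Work on simplified models has suggested
that such a gas always relaxes to a spatially uniform non-equilibrium
steady state (NESS). We prove that it does not. For every sufficiently
large ratio of the two temperatures there are reservoir densities for
which the uniform NESS is unique, but is linearly and nonlinearly
\emph{unstable} on all large tori. For the same parameters and suitable
sizes of the torus we construct self-sustained \emph{travelling waves}.
In a moving frame these are spatially non-uniform NESS of a translation
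invariant equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas in contact with one thermal reservoir has a Lyapunov
functional, its free energy. With two reservoirs at different
temperatures the free energy is no longer monotone, and it is a basic
question whether the gas nevertheless settles into a single
non-equilibrium steady state (NESS). The case most favourable to a
positive answer is that of reservoirs acting uniformly in space, since
they impose no gradient on the gas. We show that for hard spheres the
answer is negative even then. The gas can act as a heat engine and sustain
a sound wave, which breaks the invariance of the equation under
translations in space and in time.

\subsection{The model}

The gas lives on the torus $\mathbb T_L^3=(\R/L\Z)^3$. Its particles are
hard spheres. They collide with each other and with two background gases
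of identical spheres, which are kept in equilibrium at densities $n_1,n_2$
and temperatures $T_1<T_2$. The kinetic equation is
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf=Q(f,f)+Q(f,R),\qquad
R:=n_1M_{T_1}+n_2M_{T_2},
\end{equation}
where $v\in\R^3$, $M_T(v):=(2\pi T)^{-3/2}e^{-|v|^2/2T}$, and
\begin{gather*}
Q(f,g)(v):=\int_{\R^3}\int_{\mathbb S^2}|v-v_*|
\big[f(v')g(v_*')-f(v)g(v_*)\big]\dd\bn\dd v_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\bn,\qquad v'_*=v+v_*-v'.
\end{gather*}
Here $\dd\bn$ is the uniform probability measure on the sphere.

Let $\jb v:=(1+|v|^2)^{1/2}$, and let $L^1_q$ be the space of functions of
$v$ with norm $\|h\|_q:=\int\jb v^q|h|\dd v$. By a \emph{solution} of
\eqref{eq} we mean a non-negative $f$ that is smooth in $(t,x)$ with
values in $L^1_3$, satisfies the equation in $L^1_2$, and whose density
$\rho_f:=\int f\dd v$ has mean value $1$ on the torus. The third moment is
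the one that makes the heat exchanged with the reservoirs finite. A NESS
is a solution that does not depend on $t$. It is \emph{uniform} if it does
not depend on $x$ either.

\subsection{Previous results}

Stochastic reservoirs were introduced by Bergmann and Lebowitz \cite{BL}.
Carlen, Lebowitz and Mouhot \cite{CLM} studied the spatially homogeneous
version of \eqref{eq} for Maxwellian molecules, and proved that the NESS
is unique and attracts all solutions. Carlen, Esposito, Lebowitz, Marra
and Mouhot \cite{CELMM1,CELMM2} then allowed dependence on $x$, with
simplified collisions and with reservoirs that resample the velocity at a
constant rate. In \cite{CELMM1} they proved global convergence when the
collision term sees only the global temperature. In \cite{CELMM2} they
treated a one-dimensional BGK model. They showed that its uniform NESS is
locally stable for all values of the parameters, and that there is no
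other NESS when the nonlinearity is weak.

For a reservoir whose temperature depends on $x$, uniqueness and stability
results with a weak nonlinearity are due to Evans and Menegaki \cite{EM}
for the BGK equation, and to Evans and Pilakoutas \cite{EP} for the
Boltzmann equation, hard spheres included. The authors of \cite{EP} point
out that some restriction may be necessary, because temperature gradients
can amplify sound. Several steady states are known to coexist in kinetic
models with an external field: see \cite{CELMR} for a homogeneous plasma
in an electric field, and \cite{AEMN} for convection under gravity.

\subsection{Question studied}

It is conjectured in \cite{CELMM1,CELMM2}, for the models of those papers,
that the NESS is unique and uniform whatever the temperature difference,
and in \cite{CELMM2} that it is also stable. The reason given is that the
reservoirs act uniformly in space. These models are substitutes for a gas
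with true binary collisions, and we ask the question for that gas.

\medskip
\noindent{\bf Question.} {\em Is the uniform NESS of \eqref{eq} stable,
and does it attract all solutions, for all values of $n_1,n_2,T_1,T_2$ and
$L$?}

\subsection{Main results}

Both parts of the question have a negative answer. Fix once and for all
two numbers
\begin{equation}\label{B}
0<\theta<1,\qquad B>\frac{4+3\theta}{3(1-\theta^2)},
\end{equation}
for instance $\theta=1/3$ and $B=3$. We choose the unit of velocity so
that $T_1=\theta$, and for $T_2>1$ we take
\begin{equation}\label{par}
n_1=\frac{2B}{\log T_2},\qquad n_2=A\,n_1T_2^{-3/2},\qquad
A:=(1-\theta)\sqrt{1+\theta}\,e^{2B}.
\end{equation}

\begin{theorem}\label{inst}
For all sufficiently large $T_2$ the following holds.

\smallskip\noindent{\it (1)} Equation \eqref{eq} has exactly one uniform
NESS $F$. The equation linearized around $F$ has no non-zero solution
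$e^{st}h(v)$ with $\re s\ge0$, $h\in L^1_3$ and $\int h\dd v=0$.

\smallskip\noindent{\it (2)} On every torus with $L\ge1/n_1$, the
linearized equation has an exponentially growing solution. Moreover
\eqref{eq} has a spatially non-uniform solution, defined for $t\le0$,
which converges to $F$ exponentially fast as $t\to-\infty$, in
$C^j(\mathbb T^3_L;L^1_3)$ for every $j$.
\end{theorem}

The time translates of the last solution start arbitrarily close to $F$
and reach a fixed distance from it. Thus $F$ is nonlinearly unstable. The
next theorem gives solutions that never relax.

\begin{theorem}\label{wave}
For all sufficiently large $T_2$ there is $\eps_0>0$ with the following
property. For every $\eps\in(0,\eps_0)$ there are $L_\eps,c_\eps>0$ and a
solution $f(t,x,v)=\phi_\eps(x_1-c_\eps t,v)$ of \eqref{eq} on the torus
of side $L_\eps$ such that $\sup_{t,x}\|f-F\|_3=O(\eps)$ and
\[
\rho_f(t,x)=1+2\eps\cos\frac{2\pi(x_1-c_\eps t)}{L_\eps}+O(\eps^2).
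\]
As $T_2\to\infty$, uniformly in $\eps<\eps_0(T_2)$, one has
$c_\eps\to\omega_c/\xi_c$ and $n_1L_\eps\to2\pi/\xi_c$, where $\omega_c$
and $\xi_c$ are the explicit constants \eqref{crit}.
\end{theorem}

Since $Q$ is Galilean invariant, $\phi_\eps(x_1,v+c_\eps e_1)$ is a steady
state for the reservoirs $R(v+c_\eps e_1)$. This proves:

\begin{corollary}
There are two spatially uniform Maxwellian reservoirs, with a common mean
velocity, for which the hard-sphere Boltzmann equation on a torus has both
a uniform and a non-uniform NESS with the same mass.
\end{corollary}

\begin{remark}
The mechanism is the following. The hot reservoir produces rare particles
of speed $V=\sqrt{T_2}$. Each of them starts a cascade of collisions with
about $\log V$ generations, and in each generation a small part of the
energy is lost to the cold reservoir. If the gas has density $\rho$, the
sum of $|v|^p$ over the fast particles is conserved on average for
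$p=2\rho/(\rho+n_1)$. The fraction of the energy that reaches thermal
speeds is therefore about $V^{p-2}\approx e^{-2B/\rho}$. The mean free
path of a fast hard sphere does not grow with its speed, so $\rho$ is here
the \emph{local} density. The gas is thus heated most where it is
compressed, which is Rayleigh's condition for the amplification of sound
\cite{Ra}.

For fluid equations with a prescribed heating function such instabilities
are classical; see Field \cite{Fi}. Cascades fed by the rare injection of
fast particles were described for inelastic gases by Ben-Naim and Machta
\cite{BM}. Here the heating function is derived from \eqref{eq}, and the
instability is proved for \eqref{eq} itself.
\end{remark}

\begin{remark}
The theorems concern hard spheres. They do not contradict the conjectures
of \cite{CELMM1,CELMM2} as stated there for constant rates, but show that
uniformity of the reservoirs cannot be the reason for them. Our proof uses
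compactness and gives no value for the threshold on $T_2$. We do not
determine whether the waves are stable, nor whether non-uniform NESS exist
when the reservoirs are at rest.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{s:prel} collects facts that hold for fixed parameters. In
Section~\ref{s:unif} we describe the uniform NESS as $T_2\to\infty$.
Section~\ref{s:lin} contains the main estimates on the linearized
operator, which are uniform in $T_2$. In Section~\ref{s:spec} we reduce
the spectral problem to a cubic equation and prove Theorem~\ref{inst}.
Theorem~\ref{wave} is proved in Section~\ref{s:bif}.

\section{Preliminaries: the collision operator and its linearization}
\label{s:prel}

\subsection{Weak forms}

We write $m_q(h):=\int|v|^qh\dd v$, $\hat v:=v/|v|$ and $g_*:=g(v_*)$, and
we denote by $\dirac_w$ the Dirac mass at $w$. Let $\bar\psi(v,v_*)$ be
the mean value of a function $\psi$ on the sphere with diameter $[v,v_*]$.
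Then $Q(f,g)=Q^+(f,g)-f\,\nu[g]$, where
\[
\nu[g](v):=\int|v-v_*|\,g_*\dd v_*,\qquad
\int\psi\,Q^+(f,g)=\iint|v-v_*|\,\bar\psi\,fg_* .
\]
These formulas also make sense for measures. The gain term $Q^+$ is
symmetric, and for $0\le q\le2$ both $Q^+$ and $Q$ are bounded from
$L^1_{q+1}\times L^1_{q+1}$ to $L^1_q$. Define
\[
\sC\psi(v,v_*):=|v-v_*|\big(\bar\psi(v,v_*)-\psi(v)\big),\qquad
\sD\psi(v,v_*):=\sC\psi(v,v_*)+\sC\psi(v_*,v),
\]
so that
\[
\int\psi\,Q(f,g)=\iint fg_*\,\sC\psi,\qquad
\int\psi\,[Q(f,g)+Q(g,f)]=\iint fg_*\,\sD\psi .
\]
We have $\sC v=\frac12|v-v_*|(v_*-v)$ and
$\sC|v|^2=\frac12|v-v_*|(|v_*|^2-|v|^2)$, and $\sD$ annihilates $1$, $v$
and $|v|^2$.

When $v_*=0$, the number $t=|v'|/|v|=\hat v\cdot\hat v'$ has density $2t$
on $[0,1]$. Let $P_l$ be the Legendre polynomials. The Funk--Hecke formula
gives, for $\psi=|v|^pP_l(\hat v_1)$,
\begin{equation}\label{FH}
\bar\psi(v,0)=\gamma_l(p)\,\psi(v),\qquad
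\gamma_l(p):=2\int_0^1t^{p+1}P_l(t)\dd t .
\end{equation}
In particular $\gamma_0(p)=\frac2{p+2}$, $\gamma_1(2)=\frac25$,
$\gamma_2(2)=\frac14$, and $|\gamma_l(2)|<\frac12$ for $l\ge1$.

The next lemma says that a fast particle sees its partner as being at
rest. For a function $G(v,v_*)$ put
$G^\sharp(v,v_*):=G(v,v_*)-G(v,0)-G(0,v_*)$.

\begin{lemma}\label{hom}
Let $\psi$ be homogeneous of degree $p\in[\frac32,2]$, and let
$\mathrm{Lip}$ denote the Lipschitz constant on $\{|v|\le2\}$. Then
\[
|(\sC\psi)^\sharp|\le C\,\mathrm{Lip}(\psi)\jb v^2\jb{v_*}^2,\qquad
|(\sD\psi)^\sharp|\le C\,\mathrm{Lip}(\psi-|v|^2)\jb v^2\jb{v_*}^2 .
\]
Moreover $\mathrm{Lip}(|v|^p-|v|^2)\le C(2-p)$.
\end{lemma}

\begin{proof}
Let $G$ be $\sC\psi$ or $\sD\psi=\sD(\psi-|v|^2)$. It is homogeneous of
degree $p+1$. Its Lipschitz constant $K$ on $\{|v|,|v_*|\le1\}$ is at most
$C\,\mathrm{Lip}(\psi)$, respectively $C\,\mathrm{Lip}(\psi-|v|^2)$. If
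$|v_*|\le|v|$, then $|G(v,v_*)-G(v,0)|$ and $|G(0,v_*)|$ are both at most
$K|v|^p|v_*|$. The case $|v|\le|v_*|$ is symmetric. The last claim follows
by differentiating the gradient of $|v|^p$ with respect to $p$.
\end{proof}

\subsection{The gain term}

Carleman's representation \cite{Ca} reads
\begin{equation}\label{carl}
Q^+(\dirac_w,g)(v)=\frac1{\pi|v-w|}\int_{y\perp(v-w)}g(v+y)\dd y .
\end{equation}
It involves $g$ only through its one-dimensional marginals, and holds for
any measure whose marginals have bounded densities. The following
argument is also Carleman's.

\begin{lemma}\label{bdd}
Let $F$ be a probability measure with finite first moment such that
$Q(F,F+R)=0$ and $\nu[F+R]\ge\nu_0>0$. Then $F$ has a positive density,
bounded in terms of $\nu_0$, $T_1$ and an upper bound on $n_1+n_2$.
\end{lemma}

\begin{proof}
Let $\mathsf P(g)$ be the supremum of the densities of all one-dimensional
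marginals of $g$, and let $\mathsf U(g):=\sup_w\int|v-w|^{-1}g(\mathrm
dv)$. For the uniform probability on a sphere of diameter $d$ one has
$\mathsf P=1/d$ and $\mathsf U=2/d$. Hence $\mathsf P(Q^+(f,g))$ and
$\frac12\mathsf U(Q^+(f,g))$ are at most the product of the masses of $f$
and $g$. Since $F\le Q^+(F,F+R)/\nu_0$, this bounds $\mathsf P(F)$ and
$\mathsf U(F)$. By \eqref{carl},
$F\le\mathsf U(F)\mathsf P(F+R)/(\pi\nu_0)$. Finally
$F\ge Q^+(F,R)/\nu[F+R]$, which is positive by \eqref{carl}.
\end{proof}

\begin{lemma}\label{cpt}
For $g\in L^1_3$ and $N<\infty$, the maps $h\mapsto Q^+(1_{|v|\le N}h,g)$
and $h\mapsto g\,\nu[1_{|v|\le N}h]$ are compact from $L^1$ to $L^1_2$.
\end{lemma}

\begin{proof}
By density we may assume that $g$ is continuous with compact support. Then
$w\mapsto Q^+(\dirac_w,g)$ is continuous with values in $L^1_2$ by
\eqref{carl}, and so is $w\mapsto g\,\nu[\dirac_w]$. In both cases the
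image of the unit ball of $L^1$ lies in the closed absolutely convex hull
of a compact set.
\end{proof}

\subsection{Splitting of the linearized operator}

Let $F\in L^1_3$ be a probability density and $\nu:=\nu[F+R]$. For
$s\in\Cx$ and $k\in\R$ define bounded operators from $L^1_3$ to $L^1_2$ by
\begin{equation}\label{AT}
\begin{split}
\cA h&:=Q(h,F+R)+Q(F,h)=Q^+(h,2F+R)-F\nu[h]-\nu h,\\
\cT(s,k)&:=s+ikv_1-\cA .
\end{split}
\end{equation}
If $F$ is a NESS, then $e^{st+ikx_1}h(v)$ solves the linearized equation
exactly when $\cT(s,k)h=0$. Put $\nu_0:=\inf\nu>0$ and
$\tilde\nu:=\nu-\nu_0/2$.

\begin{lemma}\label{split}
{\it (1)} Let $Kh$ be either $Q^+(h,2F+R)$ or $Q^+(h,2F+R)-F\nu[h]$. Then
$K=K_1+K_2$, where $K_1:L^1\to L^1_2$ is compact and
$\|K_2h\|_2\le\vartheta\|\tilde\nu h\|_2$ with $\vartheta<1$.

\noindent{\it (2)} For $\re s\ge-\nu_0/2$, the operator $\cT(s,k)$ is
Fredholm of index zero. If in addition $|s|+|k|$ is large enough, it is
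invertible, with uniformly bounded inverse.
\end{lemma}

\begin{proof}
Let $n:=n_1+n_2$. In both cases
\[
\|Kh\|_2\le\int|h(v)|\Big[\int|v-v_*|\Big(\frac{\jb v^2+\jb{v_*}^2}2
(2F+R)_*+\jb{v_*}^2F_*\Big)\dd v_*\Big]\dd v .
\]
As $|v|\to\infty$ the bracket is $(1+\frac n2+o(1))\jb v^3$, whereas
$\jb v^2\tilde\nu=(1+n+o(1))\jb v^3$. So (1) holds with
$K_1h=K(1_{|v|\le N}h)$ and $N$ large, by Lemma~\ref{cpt}.

Write $\cT=d-K_2-K_1$ with $d:=s+ikv_1+\nu$. Since $|d|\ge\tilde\nu$, the
operator $d-K_2$ is invertible, and the Fredholm property follows. If
$\cT h=g$, then
\[
(1-\vartheta)\|\tilde\nu h\|_2\le\|(\tilde\nu/d)K_1h\|_2+\|g\|_2 .
\]
The multiplier $\tilde\nu/d$ is bounded by $1$ and tends to zero locally
in measure as $|s|+|k|\to\infty$. It therefore tends to zero uniformly on
compact subsets of $L^1_2$, and the first term on the right can be
absorbed.
\end{proof}

The solutions constructed below are given by series, so their sign has to
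be checked.

\begin{lemma}[Positivity]\label{pos}
Assume that $F>0$. Let $f$ be real, smooth on $(-\infty,0]\times\mathbb
T_L^3$ with values in $L^1_3$, and satisfy \eqref{eq}. If
$\eps:=\sup_{t,x}\|f-F\|_3$ is small enough, then $f\ge0$.
\end{lemma}

\begin{proof}
Write $f=f_+-f_-$. Since $Q^+(f,f+R)\ge-Q^+(f_-,2f_++R)$,
\[
(\partial_t+v\cdot\nabla_x)f_-+\nu[f+R]f_-\le1_{f<0}\,Q^+(f_-,2f_++R).
\]
We have $\|f_+-F\|_3\le\eps$. Hence, with the splitting of
$Q^+(\cdot,2F+R)$ from Lemma~\ref{split},
\[
\frac{\mathrm d}{\mathrm dt}\int\|f_-\|_2\dd x\le\int\Big(
-(1-\vartheta)\|\nu f_-\|_2+C\eps\|f_-\|_3+\|1_{f<0}K_1f_-\|_2\Big)\dd x .
\]
For each $(t,x)$ one has $\int_{f<0}F\dd v\le\eps$. A compact subset of
$L^1_2$ is uniformly absolutely continuous with respect to $F\dd v$, so
the last term is $o(1)\|f_-\|_0$ as $\eps\to0$. For small $\eps$ the
function $Y(t)=\int\|f_-\|_2\dd x$ thus satisfies $Y'\le-cY$ with $c>0$.
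As it is bounded on $(-\infty,0]$, it vanishes.
\end{proof}

\section{The spatially uniform NESS}\label{s:unif}

\subsection{Existence}

\begin{lemma}\label{exist}
For all positive $n_1,n_2,T_1,T_2$ there is an isotropic uniform NESS.
\end{lemma}

\begin{proof}
For $N\ge1$ let $Q_N$ be the collision operator with kernel
$b_N:=\min(|v-v_*|,N)$. For a probability measure $F$ with finite energy,
\begin{equation}\label{enN}
m_2\big(Q_N(F,F+R)\big)=\frac12\iint b_N\,(|v_*|^2-|v|^2)\,FR_*
\le C-c\,m_2(F),
\end{equation}
with $C,c>0$ independent of $N$. For $\eps>0$ small, depending on $N$, the
map $F\mapsto F+\eps Q_N(F,F+R)$ therefore preserves the set of isotropic
probability measures with $m_2\le C/c$. This set is convex and weakly
compact, and the map is weakly continuous. The Schauder--Tychonoff theorem
gives a fixed point $F_N$. A weak limit point $F$ of $(F_N)$ solves
$Q(F,F+R)=0$. The left side of \eqref{enN} vanishes for $F_N$, so
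$\iint b_N|v|^2F_NR_*$ is bounded, and $m_3(F)<\infty$ by Fatou's lemma.
By Lemma~\ref{bdd}, $F$ has a density.
\end{proof}

\subsection{The limit of large temperature ratio}

From now on the parameters are given by \eqref{par}, and we write
\[
\delta:=n_1,\qquad V:=\sqrt{T_2}=e^{B/\delta},\qquad
\eta:=n_2=A\delta V^{-3},\qquad M:=M_1 .
\]
Thus $\|R\|_3\le C\delta$ and $\eta V^2=o(\delta)$. Limits are taken along
arbitrary sequences $\delta\to0$, whose index we omit. Until
Section~\ref{s:proof1}, constants do not depend on $\delta$.

Let $c_3:=m_3(M)=8\sqrt{2/\pi}$. For $T\ge0$ let $M_{u,T}$ be the
Maxwellian with mean $u$ and temperature $T$, with $M_{u,0}=\dirac_u$. If
$v$ and $v_*$ are independent with laws $M_{u,T}$ and $M_\theta$, then
$w=v-v_*$ has law $M_{u,T+\theta}$. When $u=0$, the conditional mean of
$v+v_*$ given $w$ is $\frac{T-\theta}{T+\theta}w$. Therefore
\begin{align}
\int v\,Q(M_{u,T},M_\theta)&=-\frac12\int|w|\,w\,M_{u,T+\theta}(w)\dd w,
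\label{fric}\\
J(T):=-m_2\big(Q(M_{0,T},M_\theta)\big)&=\frac{c_3}2(T-\theta)\sqrt{T+\theta}.
\label{cool}
\end{align}
The right side of \eqref{fric} is the gradient of an even, strictly
concave function of $u$, so it vanishes only at $u=0$. The constant $A$
was chosen so that
\begin{equation}\label{AJ}
\tfrac12Ac_3e^{-2B}=J(1).
\end{equation}

\begin{lemma}\label{asym}
For each $\delta$ let $F$ be any uniform NESS. As $\delta\to0$,
\begin{equation}\label{F1}
\|F\|_3\le C,\qquad\|F-M\|_2\to0,
\end{equation}
and for any exponents $p$ such that $(2-p)/\delta\to2$,
\begin{equation}\label{F2}
m_{p+1}(F-M)\to4BJ(1).
\end{equation}
\end{lemma}

Thus $F$ is close to a Maxwellian, but its tail carries a part of order
one of the third moment. This tail is the cascade.

\begin{proof}
The energy balance is $\iint|v-v_*|(|v|^2-|v_*|^2)FR_*=0$. Since
$\nu[R]\ge\delta|v|$, it gives $\delta\,m_3(F)\le\|R\|_3(1+m_1(F))$, and
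so $\|F\|_3\le C$. Along a subsequence, $\jb v^2F$ converges weakly to
$\jb v^2\mu$, where $\mu$ is a probability measure with finite third
moment and $Q(\mu,\mu)=0$. Also $\nu[F]\to\nu[\mu]$ uniformly.

Suppose that $\mu$ is not a Dirac mass. Then $\inf\nu[\mu]>0$, and $F$ is
bounded in $L^\infty$ by Lemma~\ref{bdd}. We use the smoothing property of
the gain term \cite{Li,BD}: if $f$ is bounded in $L^2$ and supported in a
fixed ball, then $Q^+(f,f)$ is bounded in $H^1$. By truncation, $Q^+(F,F)$
is precompact in $L^1$, and so is $F=Q^+(F,F+R)/\nu[F+R]$. Hence $F\to\mu$
in $L^1_2$. The bounded density $\mu$ is a Maxwellian by the $H$-theorem.

In every case, then, $\mu=M_{u,T}$ with $T\ge0$. The momentum balance
$\delta^{-1}\int vQ(F,R)=0$ gives $\int vQ(\mu,M_\theta)=0$ in the limit,
so $u=0$.

Now fix $\kappa>0$ and test the equation with $\psi=|v|^q$, where
$q=2-\kappa\delta$. By \eqref{FH},
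\begin{equation}\label{axes}
\begin{gathered}
\sC\psi(v,0)=-\frac q{2+q}|v|^{q+1},\qquad
\sC\psi(0,v)=\frac2{2+q}|v|^{q+1},\\
\sD\psi(v,0)=\sD\psi(0,v)=\frac{2-q}{2+q}|v|^{q+1}.
\end{gathered}
\end{equation}
By Lemma~\ref{hom} and its proof, the functions
$\delta^{-1}(\sD\psi)^\sharp$ and $(\sC\psi)^\sharp$ are locally
equicontinuous and bounded by $C\jb v^2\jb{v_*}^2$. Their integrals
against $FF_*-\mu\mu_*$ and $(F-\mu)(M_\theta)_*$ thus tend to zero. The
number $m:=m_{q+1}(F-\mu)$ is bounded. Since $Q(\mu,\mu)=0$, we obtain
\begin{align*}
\delta^{-1}\int\psi\,Q(F,F)&=\frac1{2\delta}\iint(FF_*-\mu\mu_*)\,\sD\psi
=\frac\kappa4\,m+o(1),\\
\int\psi\,Q(F,M_\theta)&=-J(T)-\frac12\,m+o(1),\\
\frac\eta\delta\int\psi\,Q(F,M_{T_2})&=\frac{2A}{2+q}V^{q-2}m_{q+1}(M)+o(1)
=J(1)e^{-B(\kappa-2)}+o(1),
\end{align*}
where the last step uses \eqref{AJ}. The three left sides add up to zero,
so
\[
\frac{\kappa-2}4\,m_{3-\kappa\delta}(F-\mu)=J(T)-J(1)e^{-B(\kappa-2)}+o(1).
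\]
Taking $\kappa=2$ gives $J(T)=J(1)$, that is $T=1$. Hence $\mu=M$ for
every subsequence, and \eqref{F1} follows. For $\kappa\ne2$ we then have
\[
m_{3-\kappa\delta}(F-M)\to4J(1)\,\frac{1-e^{-B(\kappa-2)}}{\kappa-2}.
\]
The right side tends to $4BJ(1)$ as $\kappa\to2$. Since
$\int_{|v|>1}|v|^{3-\kappa\delta}F$ is monotone in $\kappa$, and the other
contributions to the left side have limits independent of $\kappa$, this
implies \eqref{F2}.
\end{proof}

\section{Uniform estimates on the linearized operator}\label{s:lin}

\subsection{Strategy}

In this section $F$ is the average of two uniform NESS, possibly equal.
When $k\ne0$ we also assume that $F$ is isotropic. The operators $\cA$ and
$\cT$ are given by \eqref{AT}. Note that \eqref{F1} and \eqref{F2} hold,
and that $\nu[F]\ge c\jb v$ for small $\delta$.

Formally $\cA$ tends to the usual linearized Boltzmann operator
$\cL h:=Q(h,M)+Q(M,h)$. Its null space $\cN$ is the range of the map
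\[
E\by:=\Big(\sigma+u\cdot v+\tau\,\frac{|v|^2-3}2\Big)M,\qquad
\by=(\sigma,u,\tau)\in\Cx^5 .
\]
The moments $\Pi h:=\int(1,v,\frac13|v|^2-1)\,h\dd v$ satisfy $\Pi E=I$.

Ordinary perturbation theory does not apply. The spectral gap of $\cL$ is
available in $L^1_q$ for $q>2$, and in such a space the term
$\eta Q(M,M_{T_2})$ has norm of order $\delta V^{q-2}\to\infty$. We
therefore work at the endpoint $q=2$, and measure solutions in the norm
\[
\|h\|_*:=\sup_{5/2\le q<3}(3-q)\|h\|_q ,
\]
which allows the tail $|v|^{-6}$ of a cascade. We first prove compactness
in this norm and identify the limits. We then replace the energy $|v|^2$
by a test function that the cascade almost conserves.

\subsection{An a priori estimate}

\begin{lemma}\label{apr}
For small $\delta$, all $k\in\R$, $\re s\ge-1$ and $h\in L^1_3$,
\[
\|h\|_*\le C\big(\|\cT(s,k)h\|_2+\|h\|_0\big).
\]
\end{lemma}

\begin{proof}
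We use an inequality of Povzner type. Let $r\in[\frac32,2)$, $w:=\jb v^r$
and $S:=\jb v^2+\jb{v_*}^2$. The variable $\jb{v'}^2$ is uniformly
distributed on a subinterval of $[0,S]$ centred at $S/2$. By concavity,
\[
\bar w\ge\int_0^1(St)^{r/2}\dd t\ge\frac2{r+2}\,w(v).
\]
The weight $W:=2\jb v^2-w$ lies between $\jb v^2$ and $2\jb v^2$, and
$\bar W\le S$. Hence
\begin{equation}\label{pov}
\sD W=-\sD w\le|v-v_*|\Big(\jb{v_*}^2-\frac{2-r}4\jb v^r\Big),\qquad
\sC W\le|v-v_*|\jb{v_*}^2 .
\end{equation}
Let $g=\cT h$. Taking absolute values in \eqref{AT} gives
$(\re s)|h|\le\cA|h|+2F\nu[|h|]+|g|$. We integrate against $W$ and use
\eqref{pov}, $\nu[F]\ge c\jb v$ and $\|F+R\|_3\le C$. This yields
\[
(2-r)\|h\|_{r+1}\le C\big(\|g\|_2+\|h\|_2\big),
\]
with $C$ independent of $r$. It remains to take the supremum over $r$ and
to interpolate $\|h\|_2$ between $\|h\|_{5/2}$ and $\|h\|_0$.
\end{proof}

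\begin{lemma}\label{comp}
Let $\delta\to0$, $\liminf\re s\ge0$, $\|h\|_*\le C$ and
$\|\cT(s,k)h\|_2\to0$. Then a subsequence of $h$ converges in $L^1_q$, for
all $q<3$, to some $h_\infty$. If $|s|+|k|\to\infty$, then $h_\infty=0$.
If $(s,k)\to(s_\infty,k_\infty)$, then
$(s_\infty+ik_\infty v_1-\cL)h_\infty=0$.
\end{lemma}

\begin{proof}
By \eqref{F1},
\[
(s+ikv_1+\nu[M])\,h=2Q^+(h,M)-M\nu[h]+o(1)\quad\text{in }L^1 .
\]
The right side is precompact in $L^1$ by Lemma~\ref{cpt}, because the part
of $h$ with $|v|>N$ contributes $O(1/N)$. The multipliers
$(s+ikv_1+\nu[M])^{-1}$ are bounded, and along a subsequence they converge
locally in measure. Their limit is zero if $|s|+|k|\to\infty$. So $h$
converges in $L^1$, and in $L^1_q$ by interpolation.
\end{proof}

\subsection{The limit equation}

We need the following result of Gualdani, Mischler and Mouhot
\cite[Theorem~4.2]{GMM}. For $q>2$, the spectrum of $\cL-v\cdot\nabla_x$
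in $L^1(\jb v^q\dd x\dd v)$ on the torus meets $\{\re s\ge0\}$ only at
$0$, and the null space is $\cN$. (Changing the side of the torus only
changes the constant in front of the kernel.) Taking $q=5/2$ and functions
$e^{ikx_1}h(v)$, we get for $\re s\ge0$ and $k\in\R$:
\begin{equation}\label{gmm}
0\ne h\in L^1_{7/2},\quad(s+ikv_1-\cL)h=0
\quad\Longrightarrow\quad s=k=0,\quad h\in\cN .
\end{equation}
Our limits have fewer moments. We have to exclude solutions that are fed
by a flux of energy coming from infinite velocities.

\begin{lemma}\label{liou}
Let $\re s\ge0$ and $k\in\R$. Let $h\ne0$ belong to $L^1_q$ for all $q<3$
and solve $(s+ikv_1-\cL)h=0$. If $k=0$, assume also that $s\,m_2(h)=0$.
Then $s=k=0$ and $h\in\cN$.
\end{lemma}

\begin{proof}
\emph{Step 1: a criterion for gaining moments.} Let
$K(v,v'):=2Q^+(\dirac_v,M)(v')$. Suppose that $H\ge0$ belongs to $L^1_q$
for all $q<3$ and satisfies
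\begin{equation}\label{sub}
d(v')H(v')\le\int K(v,v')\,\varpi(\hat v\cdot\hat v')H(v)\dd v
+C\jb{v'}M(v').
\end{equation}
Here $\varpi$ is continuous with values in $[0,1]$, $d\ge0$, and
$d(v)/|v|$ converges uniformly, as $|v|\to\infty$, to a continuous
function $d_\infty(\hat v)\ge1$. Suppose also that there is a continuous
function $\Theta>0$ on $\mathbb S^2$ such that, for $r=2$, $v_*=0$ and all
unit vectors $v$,
\begin{equation}\label{super}
2\int\varpi(v\cdot\hat v')\,|v'|^r\Theta(\hat v')\dd\bn
<d_\infty(v)\Theta(v).
\end{equation}
We claim that $H\in L^1_{7/2}$.

By continuity, \eqref{super} holds for some $r\in(1,2)$. For $N\ge1$ let
$w_N:=|v|^r\Theta(\hat v)\min(|v|,N)^2$. Then $\int d\,Hw_N<\infty$. In a
collision, $\min(|v'|,N)\le(1+|v_*|/|v|)\min(|v|,N)$. By scaling,
dominated convergence in $v_*$ and \eqref{super}, there are $\vartheta<1$
and $R_0$, independent of $N$, such that
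\[
\int K(v,v')\,\varpi(\hat v\cdot\hat v')\,w_N(v')\dd v'
\le\vartheta\,d(v)w_N(v)\qquad\text{for }|v|\ge R_0 .
\]
For $|v|\le R_0$ the left side is bounded uniformly in $N$. Integrating
\eqref{sub} against $w_N$ gives $(1-\vartheta)\int d\,Hw_N\le C$. Letting
$N\to\infty$ we get $H\in L^1_{r+3}$, which proves the claim.

\smallskip
\emph{Step 2: the case $k\ne0$.} The function $H=|h|$ satisfies
\eqref{sub} with $\varpi=1$ and $d=|s+ikv_1+\nu[M]|$, so that
$d_\infty=(1+k^2\hat v_1^2)^{1/2}$. Take $\Theta=1-\eps P_2(\hat v_1)$. By
\eqref{FH}, condition \eqref{super} becomes
\[
\tfrac12\eps P_2<(d_\infty-1)(1-\eps P_2).
\]
This is clear where $P_2<0$. Where $P_2\ge0$ we have
$\hat v_1^2\ge\frac13$, and it holds for small $\eps>0$. So
$h\in L^1_{7/2}$, which contradicts \eqref{gmm}.

\smallskip
\emph{Step 3: $k=0$, non-isotropic part.} Since $\cL$ commutes with
rotations, the component $h_l$ of $h$ on the spherical harmonics of degree
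$l$ solves the same equation. By \eqref{gmm} it suffices to show that each
$h_l$ is in $L^1_{7/2}$. Let $Y$ be a spherical harmonic of degree $l\ge1$
and $H(v):=|\int h(|v|\bn)Y(\bn)\dd\bn|$. The kernel $K$ is rotation
invariant. By the Funk--Hecke formula, $H$ satisfies \eqref{sub} with
$\varpi=|P_l|$ and $d=\nu[M]$. For $\Theta=1$, condition \eqref{super}
reads $4\int_0^1t^3|P_l(t)|\dd t<1$, which is true.

\smallskip
\emph{Step 4: $k=0$, isotropic part.} We may now assume that $h$ is
isotropic. Let $\cL_0h:=2Q^+(h,\dirac_0)-|v|h$. We first show that
$\cL-\cL_0$ is bounded on isotropic functions in $L^1_{5/2}$.

Apply $Q^+$ to the uniform probabilities on the centred spheres of radii
$r$ and $r_*$. In the variable $y=r'^2=|v'|^2$ the result has the
classical density
\[
\frac{\min(r,r_*,r',r'_*)}{r\,r_*},\qquad r_*'^{\,2}:=r^2+r_*^2-r'^2\ge0 .
\]
Indeed, given $t=|v+v_*|$, the density is $1/t$ if
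$|r'-r_*'|\le t\le r'+r'_*$ and zero otherwise, and $t$ has density
$t/(2rr_*)$ on $[|r-r_*|,r+r_*]$. For $r_*=0$ the density is
$r^{-1}1_{[0,r^2]}$. If $r_*\le r$, the two densities are at most $1/r$
and agree on $[r_*^2,r^2]$. If $r_*\ge r$, their masses are at most $2r_*$
and $r_*$. In both cases they differ by at most $3r_*$ in $L^1$, and they
are supported in $r'\le r+r_*$. Hence
$\|Q^+(h,M)-Q^+(h,\dirac_0)\|_{5/2}\le C\|h\|_{5/2}$. The remaining terms
$(\nu[M]-|v|)h$ and $M\nu[h]$ obey the same bound.

Both $\cL$ and $\cL_0$ conserve energy on compactly supported functions.
By density, $m_2((\cL-\cL_0)h)=0$. Together with our hypothesis this shows
that
\[
g:=(\cL-\cL_0)h-sh\quad\text{satisfies}\quad g\in L^1_{5/2},\quad
m_2(g)=0,\quad\cL_0h=-g .
\]
Let $j(y)$ and $\tilde g(y)$ be the densities of $|v|h\dd v$ and $g\dd v$
in the variable $y=|v|^2$, and let $U(y):=\int_y^\infty j(z)z^{-1}\dd z$.
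The equation $\cL_0h=-g$ reads $j=2U+\tilde g$, that is
$(y^2U)'=-y\tilde g$. Now $y^2U\to0$ as $y\to0$, and
$\int_0^\infty y\tilde g\dd y=0$. Therefore
$y^2U(y)=\int_y^\infty z\tilde g(z)\dd z$, and
\[
\int_0^\infty y^{5/4}|U|\dd y\le4\int_0^\infty z^{5/4}|\tilde g|\dd z<\infty .
\]
Thus $y^{5/4}j$ is integrable, which means that $h\in L^1_{7/2}$.
\end{proof}

\subsection{An approximate conservation law}

For small $\delta$ and $k$ we look for a test function
\[
\chi(v):=|v|^p\sum_{l=0}^3(ik)^l\alpha_lP_l(\hat v_1),\qquad\alpha_0=1,
\]
that is almost invariant under transport and collisions with particles at
rest. Put $\Lambda_l:=(2+\delta)\gamma_l(p)-1-\delta$ and
$\alpha_{-1}=\alpha_4=0$. We determine the real numbers
$p,\alpha_1,\alpha_2,\alpha_3$ from
\begin{equation}\label{rec}
\Lambda_l\alpha_l=\frac l{2l-1}\,\alpha_{l-1}
-k^2\frac{l+1}{2l+3}\,\alpha_{l+1},\qquad l=0,1,2,3 .
\end{equation}
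At $\delta=k=0$ this system has a solution with $p=2$ and $\alpha_1=-5$.
Its Jacobian there is triangular, with diagonal entries
$\partial_p\Lambda_0=-\frac14$ and $\Lambda_1,\Lambda_2,\Lambda_3<0$. The
implicit function theorem gives a solution that is smooth in
$(\delta,k^2)$, and the equation for $l=0$ shows that
\begin{equation}\label{p}
2-p=2\delta+\tfrac{20}3k^2+O(\delta^2+k^4).
\end{equation}
By \eqref{FH}, \eqref{rec} and the recurrence
$(2l+1)tP_l=(l+1)P_{l+1}+lP_{l-1}$, all harmonics of degree at most $3$
cancel in the next expression:
\begin{equation}\label{inv}
\sD\chi(v,0)+\delta\,\sC\chi(v,0)-ikv_1\chi(v)=O(k^4|v|^{p+1}).
\end{equation}
Also $\mathrm{Lip}(\chi-|v|^2)\le C(\delta+|k|)$. We define
\[
\Pi_\chi h:=\int\big(1,v,\tfrac13\chi-1\big)\,h\dd v .
\]

\begin{lemma}\label{cons}
For small $\delta$ and $k$, and all $h\in L^1_3$,
\[
|\Pi_\chi(ikv_1-\cA)h|\le C(\delta+|k|)\|h\|_2+C(\delta^2+k^2)\|h\|_* .
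\]
\end{lemma}

\begin{proof}
For the test functions $1$ and $v$ this follows from $\sD v=0$ and
$\|R\|_2\le C\delta$. For $\chi$, Lemma~\ref{hom} and $\|F\|_3\le C$ give
\begin{align*}
\int F_*\,\sD\chi\dd v_*&=\sD\chi(v,0)+O\big((\delta+|k|)\jb v^2\big),\\
\int R_*\,\sC\chi\dd v_*&=\delta\,\sC\chi(v,0)+O\big(\delta\jb v^2\big)
+O\big(\eta|v|^{p+1}\big).
\end{align*}
By \eqref{inv},
\[
\Big|\int\chi\,(ikv_1-\cA)h\Big|\le C(\delta+|k|)\|h\|_2
+C(k^4+\eta)\|h\|_{p+1}.
\]
Finally $\|h\|_{p+1}\le\|h\|_*/(\delta+k^2)$ by \eqref{p}, and
$\eta\le C\delta^3$.
\end{proof}

We can now derive the linearized fluid equations. Define the positive
constants
\begin{equation}\label{abb}
a:=\frac{c_3}6\sqrt{1+\theta},\qquad
b:=\frac{J'(1)}3=\frac{3+\theta}{2(1+\theta)}\,a,\qquad
\beta:=\frac{2BJ(1)}3=2B(1-\theta)\,a,
\end{equation}
and the $5\times5$ matrix
\begin{equation}\label{mat}
\bM(s,k,\delta)\begin{pmatrix}\sigma\\u\\\tau\end{pmatrix}:=
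\begin{pmatrix}
s\sigma+iku_1\\
(s+\delta a)u+ik(\sigma+\tau)e_1\\
(s+\delta b)\tau+\frac23iku_1-\delta\beta\sigma
\end{pmatrix}.
\end{equation}
This is the acoustic system with friction $a$, cooling $b$, and a heating
$\beta\sigma$ that increases with the density.

\begin{lemma}\label{fluid}
Let $\lambda:=\delta+|s|+|k|\to0$, and let $h\in L^1_3$ with
$\|h\|_*\le C$. Then $\Pi_\chi\cT(s,k)h=O(\lambda)$. If moreover
$h\to E\by$ in $L^1_2$, then
\[
\Pi_\chi\cT(s,k)h=\bM(s,k,\delta)\by+o(\lambda).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{cons}. The same lemma, applied to
$h-E\by$, reduces the second claim to the case $h=E\by$. Put
$\varphi:=F-M$. Since $\cL h=0$,
\[
\cT h=(s+ikv_1)h-\delta Q(h,M_\theta)-\eta Q(h,M_{T_2})
-[Q(h,\varphi)+Q(\varphi,h)] .
\]
In the first two terms we may replace $\Pi_\chi$ by $\Pi$, with an error
$o(\lambda)$. Gaussian integration gives $\Pi(s+ikv_1)h=\bM(s,k,0)\by$.
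The function $h$ is the derivative of $\rho M_{u,T}$ at $(1,0,1)$ in the
direction $\by$. Differentiating \eqref{fric} and \eqref{cool} therefore
gives
\[
\Pi Q(h,M_\theta)=-\big(0,\ au,\ \tfrac13J(1)\sigma+b\tau\big).
\]

The last two terms have zero mass, and their momentum is
$O(\eta V^2)=o(\delta)$. To test them with $\chi$ we use Lemma~\ref{hom}
and \eqref{axes}:
\begin{align*}
\eta\int\chi\,Q(h,M_{T_2})&=\frac{2\eta\sigma}{2+p}\,m_{p+1}(M_{T_2})
+O(\eta V^2),\\
\iint h\varphi_*\,\sD\chi&=\frac{2-p}{2+p}\,\sigma\,m_{p+1}(\varphi)
+O\big((\delta+|k|)\|\varphi\|_2\big).
\end{align*}
In the second line $\sD\chi(v,0)$ does not contribute, because $\varphi$
has zero mass. The terms with $l\ge1$ in $\sD\chi(0,v_*)$ do not
contribute either, because $\varphi$ is isotropic when $k\ne0$. Both error
terms are $o(\lambda)$.

Passing to subsequences, we may assume that either $\delta=o(|k|)$ or
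$k=O(\delta)$. In the first case the two main terms are
$O(\delta+k^2)=o(\lambda)$, and so are all the terms containing $\delta$
in \eqref{mat}. In the second case $(2-p)/\delta\to2$. By \eqref{AJ} and
\eqref{F2}, the main terms are then $\delta J(1)\sigma+o(\delta)$ and
$2\delta BJ(1)\sigma+o(\delta)$. After division by $3$, the first cancels
the term $\frac13J(1)\sigma$ of the cold reservoir, and the second is
$\delta\beta\sigma+o(\delta)$.
\end{proof}

\section{Instability of the spatially uniform NESS}\label{s:spec}

\subsection{The dispersion relation}

The matrix $\bM$ is linear in $(s,k,\delta)$, and
\begin{equation}\label{det}
\det\bM(z,\xi,1)=(z+a)^2\,\mathfrak p(z,\xi),\qquad
\det\bM(z,\xi,0)=z^3\big(z^2+\tfrac53\xi^2\big),
\end{equation}
where
\[
\mathfrak p(z,\xi):=z(z+a)(z+b)+\xi^2\big(\tfrac53z+b+\beta\big).
\]
By \eqref{abb}, our assumption \eqref{B} says exactly that
\[
\Gamma:=b+\beta-\frac53(a+b)
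=2a\Big(B(1-\theta)-\frac{4+3\theta}{3(1+\theta)}\Big)>0 .
\]
Define $\xi_c,\omega_c>0$ by
\begin{equation}\label{crit}
\xi_c^2:=\frac{ab(a+b)}\Gamma,\qquad\omega_c^2:=ab+\frac53\xi_c^2 .
\end{equation}
For real $\omega$,
\begin{equation}\label{axis}
\mathfrak p(i\omega,\xi)=\big[(b+\beta)\xi^2-(a+b)\omega^2\big]
+i\omega\big[ab+\tfrac53\xi^2-\omega^2\big].
\end{equation}
For $\xi>0$ this vanishes only when $\xi=\xi_c$ and $\omega=\pm\omega_c$.
For $\xi>\xi_c$ we have $(a+b)(ab+\frac53\xi^2)<(b+\beta)\xi^2$. By the
Routh--Hurwitz criterion, $\mathfrak p(\cdot,\xi)$ then has a root with
positive real part.

\begin{remark}
The critical speed $\omega_c/\xi_c$ exceeds the adiabatic sound speed
$\sqrt{5/3}$. For $\theta=1/3$ and $B=3$ it equals $\sqrt{7/3}$. This will
rule out resonances in Section~\ref{s:bif}.
\end{remark}

\subsection{Reduction of the spectral problem}

We keep the assumptions on $F$ made in Section~\ref{s:lin}. The first
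lemma shows that every eigenvalue with $\re s\ge0$ is described by $\bM$.

\begin{lemma}\label{all}
Let $\delta\to0$, $\re s\ge0$, and let $h\in L^1_3$ satisfy $\cT(s,k)h=0$
and $\|h\|_*=1$. Then $\lambda=\delta+|s|+|k|\to0$. Along a subsequence,
$(s,k,\delta)/\lambda\to(s_0,k_0,\delta_0)$ and $\Pi h\to\by$, where
\[
\by\ne0,\qquad\bM(s_0,k_0,\delta_0)\by=0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{apr}, $\|h\|_0\ge c>0$. By Lemma~\ref{comp}, $(s,k)$ is
bounded, and every subsequence has a further subsequence with limits
$s_\infty$, $k_\infty$ and $h_\infty\ne0$ such that
$(s_\infty+ik_\infty v_1-\cL)h_\infty=0$. Lemma~\ref{liou} gives
$k_\infty=0$. Then Lemma~\ref{cons} gives $s\,\Pi_\chi h\to0$, so
$s_\infty m_2(h_\infty)=0$. A second application of Lemma~\ref{liou} shows
that $s_\infty=0$ and $h_\infty=E\by$. We conclude by Lemma~\ref{fluid}.
\end{proof}

The second lemma is the converse, for wave numbers of order $\delta$.

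\begin{lemma}\label{red}
Let $(z,\xi)$ range over a bounded open subset of $\Cx\times\R$, and let
$\delta$ be small. For every $\by\in\Cx^5$ the problem
\begin{equation}\label{bord}
\cT(\delta z,\delta\xi)h=E\bc,\qquad\Pi h=\by
\end{equation}
has a unique solution $(h,\bc)\in L^1_3\times\Cx^5$. Write
$\bc=\delta\,\bM_\delta(z,\xi)\by$. Then $\bM_\delta$ is holomorphic in
$z$, and $\bM_\delta(z,\xi)\to\bM(z,\xi,1)$ uniformly as $\delta\to0$.
\end{lemma}

\begin{proof}
Consider a sequence of solutions of \eqref{bord} with $\delta\to0$,
$\|h\|_*\le C$ and $\by\to\by_\infty$. By Lemma~\ref{fluid},
$\Pi_\chi E\bc=O(\delta)$. Since $\Pi_\chi E\to I$, we get
$\bc=O(\delta)$. By Lemmas~\ref{comp} and~\ref{liou}, every limit point of
$h$ lies in $\cN$. Hence $h\to E\by_\infty$ in $L^1_2$.

It follows that all solutions of \eqref{bord} satisfy $\|h\|_*\le C|\by|$
when $\delta$ is small. Otherwise there would be a sequence with
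$\|h\|_*=1$ and $\by\to0$. It would satisfy $\|h\|_0+\|\cT h\|_2\to0$,
contrary to Lemma~\ref{apr}.

The map $(h,\bc)\mapsto(\cT h-E\bc,\Pi h)$ is therefore injective. It has
index zero by Lemma~\ref{split}, so it is invertible. As it is affine in
$z$, its inverse is holomorphic. Finally, fix $\by$ and let $(z,\xi)$ vary
arbitrarily with $\delta$. By the first paragraph $h\to E\by$, and
Lemma~\ref{fluid} gives $\bc/\delta=\bM(z,\xi,1)\by+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{inst}}\label{s:proof1}

\emph{Part (1).} We claim that for small $\delta$,
\begin{equation}\label{k0}
\re s\ge0,\quad h\in L^1_3,\quad\cT(s,0)h=0,\quad\int h=0
\quad\Longrightarrow\quad h=0 .
\end{equation}
If not, Lemma~\ref{all} gives $\by=(0,u,\tau)\ne0$ with
$(s_0+\delta_0a)u=0$ and $(s_0+\delta_0b)\tau=0$. This is impossible,
since $\re s_0\ge0$ and $|s_0|+\delta_0=1$.

If $F_1$ and $F_2$ are two uniform NESS and $F$ is their average, then
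$\cA(F_1-F_2)=0$. So $F_1=F_2$ by \eqref{k0}. Together with
Lemma~\ref{exist} this proves (1). From now on $F$ is the unique uniform
NESS. It is isotropic and positive.

\smallskip
\emph{Linear instability.} Let $I:=[2\xi_c,2\xi_c+2\pi]$. For $\xi\in I$,
the function $\det\bM(\cdot,\xi,1)$ has a zero with positive real part. By
Lemma~\ref{red}, Hurwitz's theorem and the compactness of $I$, the same is
true of $\det\bM_\delta(\cdot,\xi)$ for all $\xi\in I$ once $\delta$ is
small. At such a zero $z$, problem \eqref{bord} has a solution with
$\by\ne0$ and $\bc=0$, so $\cT(\delta z,\delta\xi)$ has a non-trivial
kernel. If $L\ge1/\delta$, there is $\xi\in I$ with
$\delta\xi\in\frac{2\pi}L\Z$. This gives a growing solution of the
linearized equation on $\mathbb T_L^3$.

\smallskip
\emph{Nonlinear instability.} Fix $\delta$ and $L$. Let $\Sigma$ be the
set of $(s,k)$ with $\re s>0$ and $k\in\frac{2\pi}L\Z$ for which
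$\cT(s,k)$ is not invertible. It is not empty, and it is bounded by
Lemma~\ref{split}. It contains no point with $k=0$, by \eqref{k0} and
because $\cT(s,0)h=0$ implies $s\int h=0$. Choose $(s,k)\in\Sigma$ such
that $2\re s>\sup_{(s',k')\in\Sigma}\re s'$, and choose $h^\circ\ne0$ in
the kernel of $\cT(s,k)$. We look for a solution of the form
\[
f=F+\sum_{j,l\ge0,\ j+l\ge1}\zeta^j\bar\zeta^{\,l}\,h_{jl}(v),\qquad
\zeta:=e^{st+ikx_1},\quad h_{lj}=\overline{h_{jl}},\quad
h_{10}=\eps h^\circ ,
\]
where bars now denote complex conjugation. Equation \eqref{eq} holds if,
for $j+l\ge2$,
\[
\cT\big(js+l\bar s,(j-l)k\big)h_{jl}
=\sum_{j',l'}Q(h_{j'l'},h_{j-j',\,l-l'}).
\]
The operators on the left are invertible by the choice of $s$. Their
inverses are uniformly bounded, because Lemma~\ref{split} covers all but
finitely many of them. The right side defines a bounded quadratic map from
the norm $\sum2^{j+l}\|h_{jl}\|_3$ to the norm $\sum2^{j+l}\|\cdot\|_2$.
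For small $\eps>0$ the contraction mapping theorem gives a solution of
norm $O(\eps)$.

For $t\le0$ we have $|\zeta|\le1$. So $f$ is smooth, and it converges
exponentially to $F$, with all its derivatives, as $t\to-\infty$. Its mean
density is conserved, hence equal to $1$, and $f\ge0$ by Lemma~\ref{pos}.
Its Fourier coefficient at the wave number $k\ne0$ is
$e^{st}(\eps h^\circ+o(1))$ as $t\to-\infty$, so $f$ is not uniform. \qed

\begin{remark}
Some lower bound on $L$ is necessary. If $L$ is fixed and $T_2$ is large,
Lemma~\ref{all} and the isotropy of $F$ show that no eigenvalue with
$\re s\ge0$ occurs at a non-zero wave vector. The instability thus sets in
as the size of the system increases.
\end{remark}

\section{The bifurcation argument}\label{s:bif}

\subsection{Setting of the argument}

We use a Lyapunov--Schmidt reduction and a degree argument. We look for
\begin{equation}\label{ans}
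f=F+\sum_{m\in\Z}e^{im\delta(\xi x_1-\omega t)}h_m(v),\qquad
h_{-m}=\overline{h_m},\qquad\int h_0=0 .
\end{equation}
Equation \eqref{eq} becomes
\begin{equation}\label{modes}
\cT_mh_m=\sum_{j\in\Z}Q(h_j,h_{m-j})\quad(m\ge0),\qquad
\cT_m:=\cT(-im\delta\omega,m\delta\xi).
\end{equation}
The parameters $(\omega,\xi)$ range over a fixed closed disc $\Delta$
centred at $(\omega_c,\xi_c)$, so small that
\begin{equation}\label{disc}
2\xi>\xi_c\quad\text{and}\quad\omega>\sqrt{5/3}\;\xi\qquad\text{on }\Delta .
\end{equation}

\subsection{The linear problems}

\begin{lemma}\label{linp}
For small $\delta$ and all $(\omega,\xi)\in\Delta$ the following holds.

\smallskip\noindent{\it (1)} The operator $\cT_0$ is an isomorphism
between the subspaces of functions of zero mass in $L^1_3$ and in $L^1_2$.

\smallskip\noindent{\it (2)} For $m\ge2$ the operator $\cT_m$ is
invertible. For fixed $\delta$ the inverses are bounded uniformly in
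$m,\omega,\xi$.

\smallskip\noindent{\it (3)} For $g\in L^1_2$ and $\eps\in\Cx$, the
problem
\[
\cT_1h=g+\gamma M,\qquad\int h=\eps
\]
has a unique solution $(h,\gamma)\in L^1_3\times\Cx$. Let
$\gamma^\circ(\omega,\xi)$ be the value of $\gamma$ for $g=0$ and
$\eps=1$. Then, uniformly on $\Delta$ as $\delta\to0$,
\[
\frac{\gamma^\circ(\omega,\xi)}\delta\to G(\omega,\xi):=
\frac{\mathfrak p(-i\omega,\xi)}{(a-i\omega)(b-i\omega)+\frac23\xi^2}.
\]
\end{lemma}

\begin{proof}
(1) The operator $\cT_0=-\cA$ has index zero. Its range consists of
functions of zero mass, and by \eqref{k0} its kernel contains no non-zero
function of zero mass. Hence the kernel is a line complementary to the
functions of zero mass, and the range has codimension one.

(2) If the invertibility fails along a sequence $\delta\to0$, we apply
Lemma~\ref{all}. Along a subsequence $(\omega,\xi)$ converges in $\Delta$,
and either $m$ is constant or $m\to\infty$. In the first case the limit
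satisfies $\det\bM(-im\omega,m\xi,1)=0$, which forces $m\xi=\xi_c$. In the
second it satisfies $\det\bM(-i\omega,\xi,0)=0$, which by \eqref{det}
forces $\omega^2=\frac53\xi^2$. Both are excluded by \eqref{disc}. The
uniform bound follows from Lemma~\ref{split} for large $m$, and from the
compactness of $\Delta$ for the other values.

(3) Let $\bM'$ and $\bM'_\delta$ be obtained from $\bM(-i\omega,\xi,1)$
and $\bM_\delta(-i\omega,\xi)$ by deleting the first row and column. Then
\[
\det\bM'=(a-i\omega)^2\big[(a-i\omega)(b-i\omega)+\tfrac23\xi^2\big]
\]
does not vanish on $\Delta$. So $\bM'_\delta$ is invertible for small
$\delta$. If $g=0$, then Lemma~\ref{red} gives
$\delta\bM_\delta\Pi h=(\gamma,0,0)$, because $M=E(1,0,0)$. For $\eps=0$
this implies $\Pi h=0$, and hence $h=0$ and $\gamma=0$. The problem has
index zero, so it is uniquely solvable. For $\eps=1$, Cramer's rule gives
$\gamma^\circ/\delta=\det\bM_\delta/\det\bM'_\delta$, which tends to $G$.
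\end{proof}

\subsection{Proof of Theorem~\ref{wave}}

Fix a small $\delta$. We first solve a modified system. We add an unknown
term $\gamma M$ to the right side of \eqref{modes} for $m=1$, and we
impose $\int h_1=\eps$, where $\eps>0$.

Let $X$ be the real Banach space of sequences $\mathbf h=(h_m)$ as in
\eqref{ans}, with norm $\sum2^{|m|}\|h_m\|_3$. The right sides of
\eqref{modes} have zero mass. They define a bounded quadratic map
$\mathbf Q$ from $X$ to the corresponding space built on $L^1_2$. By
Lemma~\ref{linp} the modified system takes the form
\[
\mathbf h=\eps\,\mathbf h^\circ(\omega,\xi)
+\mathbf S(\omega,\xi)\,\mathbf Q(\mathbf h).
\]
Here $\mathbf h^\circ$ contains only the modes $\pm1$ and is continuous on
$\Delta$. The linear operators $\mathbf S(\omega,\xi)$ are uniformly
bounded. They act mode by mode and are continuous in $(\omega,\xi)$ on
each mode, so they are strongly continuous. For small $\eps$ the
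contraction mapping theorem gives a solution
$\mathbf h=\eps\mathbf h^\circ+O(\eps^2)$ that is continuous on $\Delta$.
The corresponding multiplier is also continuous on $\Delta$, and
\[
\gamma(\omega,\xi)=\eps\,\gamma^\circ(\omega,\xi)+O(\eps^2)
\]
uniformly, with a constant that depends on $\delta$. Choose $\eps_0$ so
small that the last term is at most $\eps\delta^2$ for $\eps<\eps_0$. Then
\begin{equation}\label{lim}
\sup_{0<\eps<\eps_0}\ \sup_\Delta\Big|\frac\gamma{\eps\delta}-G\Big|\to0
\qquad\text{as }\delta\to0 .
\end{equation}

It remains to find a zero of $\gamma$. The only zero of $G$ in $\Delta$ is
the centre. This zero is non-degenerate, because the Jacobian of the two
brackets in \eqref{axis} with respect to $(\omega^2,\xi^2)$ equals
$\Gamma\ne0$. So $G$ has winding number $\pm1$ along $\partial\Delta$. By
\eqref{lim} the same holds for $\gamma$ when $\delta$ is small. Hence for
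every $\eps\in(0,\eps_0)$ there is $(\omega_\eps,\xi_\eps)\in\Delta$ at
which $\gamma=0$. By \eqref{lim} again, these points tend to
$(\omega_c,\xi_c)$ as $\delta\to0$, uniformly in $\eps$.

At such a point $\mathbf h$ solves \eqref{modes}. The function \eqref{ans}
is real, smooth with values in $L^1_3$, and satisfies \eqref{eq}. It is a
travelling wave with speed $c_\eps=\omega_\eps/\xi_\eps$ and period
$L_\eps=2\pi/(\delta\xi_\eps)$. After decreasing $\eps_0$, it is
non-negative by Lemma~\ref{pos}. Finally $\int h_0=0$,
$\int h_{\pm1}=\eps$, and the other modes add up to $O(\eps^2)$. This
gives the stated form of the density. \qed

\end{document}
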